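\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ep}{\operatorname{Ep}}
\newcommand{\Isch}{I_{\operatorname{Sch}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Epstein curves and the Schwarzian action: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vargas Pallete, Wang and Wolfram proved that the Schwarzian action of a $C^3$ circle diffeomorphism equals the signed length of its Epstein curve, and minus the signed area enclosed by that curve. We give a short, self-contained proof. The envelope condition defining the curve is a single complex equation. Differentiating it gives the length, and integrating it gives the area. No curvature is computed and no Gauss--Bonnet formula is needed. The same argument applies to $n$-fold covers and to piecewise $C^3$ diffeomorphisms.
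\end{abstract}

\tableofcontents

\section{Introduction}

Let $\m D$ be the unit disk with the hyperbolic metric $2|\dd x|/(1-|x|^2)$, and let $z=\ee^{\ii\theta}$ run over its boundary $\m S^1$. The \emph{Schwarzian action} of a $C^3$ diffeomorphism $\varphi$ of $\m S^1$ is
\[
\Isch(\varphi):=\int_0^{2\pi} z^2\,\mc S[\varphi](z)\,\dd\theta,
\qquad
\mc S[\varphi]:=\Big(\frac{\varphi''}{\varphi'}\Big)'-\frac12\Big(\frac{\varphi''}{\varphi'}\Big)^2 .
\]
Guided by the proposed duality between Schwarzian field theory and Jackiw--Teitelboim gravity, Vargas Pallete, Wang and Wolfram \cite{VWW} expressed this boundary quantity through the geometry of $\m D$. The purpose of this note is to simplify the proof of their main theorem.

\subsection{Relation to length and area}

The metric $h=\varphi_*\dd\theta$ selects one horocycle at each point of $\m S^1$. The envelope of these horocycles, an instance of a construction of Epstein \cite{Epstein}, is the \emph{Epstein curve} $\Ep_h$. It may have cusps and self-intersections, so its length $L$ and enclosed area $A$ are counted with signs. We recall the definitions in Section~\ref{subsec:epstein}.

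\begin{thm}[{\cite[Thm.~1.1]{VWW}}; see Theorem~\ref{thm:main}]\label{thm:intro}
For every $C^3$ diffeomorphism $\varphi$ of $\m S^1$, the metric $h=\varphi_*\dd\theta$ satisfies
\[
\Isch(\varphi)=L(\Ep_h)=-A(\Ep_h).
\]
\end{thm}

Our proof starts from the fact that $p=\Ep_h(\varphi(z))$ is the point of $\m D$ from which $\varphi$ looks like a rotation to second order at $z$. As a formula (Lemma~\ref{lem:envelope}), this reads
\[
\frac{\varphi''}{\varphi'}=-\frac{2\bar p\,\varphi'}{1-\bar p\varphi}.
\]
The derivative of this equation identifies the signed arc-length with $z^2\mc S[\varphi]\,\dd\theta$. Its integral identifies $L+A$ with $-2\pi$ times the winding number of $\varphi'$, which is zero.

Two variants of Theorem~\ref{thm:intro} from \cite{VWW} follow from the same computation. One concerns $n$-fold covers (Corollary~\ref{cor:covers}). The other concerns piecewise M\"obius maps, and we obtain it for all piecewise $C^3$ diffeomorphisms (Corollary~\ref{cor:piecewise}).

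\subsection{Comments on earlier work}

The only earlier proof of Theorem~\ref{thm:intro} that we know is the one in \cite{VWW}. It has three stages.
\begin{enumerate}
\item Epstein's explicit formulas for the curve and its normal are differentiated to find the arc-length and the geodesic curvature \cite[Lem.~3.5]{VWW}.
\item A Gauss--Bonnet formula for these singular curves is proved by deforming the metric to a round one \cite[Lem.~3.10]{VWW}.
\item The arc-length is rewritten in terms of the first three derivatives of $\varphi^{-1}$, matched with $\mc S[\varphi^{-1}]$, and transferred back to $\varphi$ \cite[Thm.~3.15 and Lem.~2.5]{VWW}.
\end{enumerate}
We use none of these stages. Starting from the definition of the envelope, we need only one-variable calculus and one application of Stokes' theorem. The first two stages also serve other purposes in \cite{VWW}, such as the study of equidistant foliations, which we do not revisit.

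Several ideas behind our argument are known. Lemma~\ref{lem:envelope} amounts to saying that the osculating M\"obius map of $\varphi$ at $z$ sends $0$ to $p$. Epstein surfaces in $\m H^3$ have an analogous description, see \cite{Anderson}, \cite[Lem.~3.9]{BBVW} and \cite{Lema}, and first-order osculation is used to locate the horocycles in \cite[Lem.~4.5]{VWW}. Our formula \eqref{eq:schwarzian} is a scalar form of Thurston's observation that the Schwarzian is the derivative of the osculating map, see \cite{Thurston} and \cite[Sec.~3.1]{Dumas}. The Hopf differential of a flat front satisfies a formula of the same shape \cite{KRUY}. Integrating a primitive of the area form is, of course, the classical mechanism behind Gauss--Bonnet. What we add is that, for Epstein curves, the envelope equation makes the sum of this primitive and the arc-length an explicit logarithmic differential. The proofs below do not rely on any of these references.

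\section{Preliminaries}

\subsection{Derivatives on the circle}

For a function $f$ on $\m S^1$ we write $f'=\dd f/\dd z=(\ii z)^{-1}\partial_\theta f$. Let $g$ be an orientation-preserving $C^2$ local diffeomorphism of $\m S^1$. Its velocity is $\partial_\theta g=\ii|g'|g$, so
\begin{equation}\label{eq:circle}
zg'=|g'|\,g,
\qquad
\frac{zg''}{g'}=|g'|-1-\ii\,\partial_\theta\log|g'| .
\end{equation}
The second identity is the logarithmic derivative of the first.

\subsection{Epstein map, signed length and signed area}\label{subsec:epstein}

The definitions here are those of \cite[Sec.~2.3 and Defs.~3.4, 3.8, 3.9]{VWW}. For $x\in\m D$, the isometry
\[
\alpha_x(\zeta):=\frac{\zeta-x}{1-\bar x\zeta}
\]
moves $x$ to the origin. The \emph{visual metric} from $x$ is $\nu_x:=\alpha_x^*\dd\theta$. Its density at $\zeta\in\m S^1$ is the Poisson kernel $(1-|x|^2)/|\zeta-x|^2$. As a function of $x$, this kernel has no critical points, and its level sets are the horocycles based at $\zeta$. A $C^2$ metric $h$ on $\m S^1$ thus determines the horocycles
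\[
H_\zeta:=\{x\in\m D:\nu_x(\zeta)=h(\zeta)\},\qquad \zeta\in\m S^1.
\]

\begin{definition}\label{def:epstein}
The \emph{Epstein curve} $\Ep_h:\m S^1\to\m D$ is the $C^1$ map whose value at each $\zeta$ lies on $H_\zeta$, and whose velocity there is tangent to $H_\zeta$ or zero. Its \emph{normal} at $\zeta$ is the unit normal to $H_\zeta$ pointing out of the horodisk.
\end{definition}

For the metrics we consider, existence and uniqueness are part of Lemma~\ref{lem:envelope}.

\begin{definition}\label{def:signed}
The \emph{signed arc-length} $\dd\ell$ is the hyperbolic arc-length of $\Ep_h$, counted positively or negatively according to the orientation of the pair (velocity, normal). The \emph{signed length} and \emph{signed area} are
\[
L(\Ep_h):=\int_{\m S^1}\dd\ell,
\qquad
A(\Ep_h):=\int_{\overline{\m D}}\Phi^*(\dd a),
\]
where $\dd a=2\ii\,\dd x\wedge\dd\bar x/(1-|x|^2)^2$ is the hyperbolic area form and $\Phi:\overline{\m D}\to\m D$ is any piecewise $C^1$ map with boundary values $\Ep_h$.
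\end{definition}

\section{Epstein curves}

\subsection{The envelope equation}

Let $\varphi$ be an orientation-preserving $C^3$ diffeomorphism of $\m S^1$ and $h=\varphi_*\dd\theta$. For $x\in\m D$, put $g_x:=\alpha_x\circ\varphi$. Derivatives of $g_x$ are always taken with $x$ held fixed, so that
\begin{equation}\label{eq:gx}
g_x'=\frac{(1-|x|^2)\,\varphi'}{(1-\bar x\varphi)^2}.
\end{equation}

\begin{lem}\label{lem:envelope}
The Epstein curve of $h$ exists and is unique. The point $p=p(z):=\Ep_h(\varphi(z))$ satisfies $|g_p'(z)|=1$ and is determined by
\begin{equation}\label{eq:envelope}
\frac{\varphi''}{\varphi'}=-\frac{2\bar p\,\varphi'}{1-\bar p\varphi}.
\end{equation}
\end{lem}

\begin{proof}
Since $\varphi^*\nu_x=|g_x'|\,\dd\theta$ and $\varphi^*h=\dd\theta$, the horocycle $H_{\varphi(z)}$ is the level set $\{x:|g_x'(z)|=1\}$. Let $p$ be a $C^1$ curve with $|g_{p(z)}'(z)|=1$ for all $z$. By the chain rule, its velocity is tangent to this level set if and only if $\partial_\theta|g_x'(z)|=0$ at $x=p(z)$. By \eqref{eq:circle}, the two real conditions $|g_x'|=1$ and $\partial_\theta|g_x'|=0$ together say that $g_x''=0$. By \eqref{eq:gx}, this is \eqref{eq:envelope}.

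To solve \eqref{eq:envelope}, put $r=|\varphi'|$ and $w=z\varphi''/\varphi'$. As $z\varphi'=r\varphi$, the equation becomes $\bar p\varphi=w/(w-2r)$. By \eqref{eq:circle} we have $\Re w=r-1<r$, hence $|w|<|w-2r|$. So there is exactly one solution, it lies in $\m D$, and it is $C^1$ in $z$.
\end{proof}

\subsection{Length and area}

\begin{thm}\label{thm:main}
If $\varphi$ is a $C^3$ diffeomorphism of $\m S^1$ and $h=\varphi_*\dd\theta$, then $\Isch(\varphi)=L(\Ep_h)=-A(\Ep_h)$.
\end{thm}

\begin{proof}
Replacing $\varphi(z)$ by $\varphi(1/z)$ changes neither the metric $h$ nor the action, whose integrand becomes $z^{-2}\mc S[\varphi](1/z)$. We may therefore assume that $\varphi$ preserves orientation, and compute $L$ and $A$ in the parametrization $p=\Ep_h\circ\varphi$.

Let $u:=g_p(z)=(\varphi-p)/(1-\bar p\varphi)\in\m S^1$. The isometry $\alpha_p$ has positive derivative at $p$ and maps the geodesic ray from $p$ to $\varphi(z)$ onto the radius $[0,u)$. Hence the normal points in the direction $-u$, and Definition~\ref{def:signed} gives $2\,\dd p/(1-|p|^2)=\ii u\,\dd\ell$. We conjugate this relation, and apply Stokes' theorem to the primitive $2\ii x\,\dd\bar x/(1-|x|^2)$ of $\dd a$, to get
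\begin{equation}\label{eq:LA}
\dd\ell=\frac{2\ii\,u\,\dd\bar p}{1-|p|^2},
\qquad
A(\Ep_h)=\int_{\m S^1}\frac{2\ii\,p\,\dd\bar p}{1-|p|^2}.
\end{equation}
We also have
\begin{equation}\label{eq:u}
\frac{u}{1-|p|^2}=\frac{z\varphi'}{(1-\bar p\varphi)^2},
\qquad
\frac{u+p}{1-|p|^2}=\frac{\varphi}{1-\bar p\varphi}.
\end{equation}
The first identity is $u=zg_p'(z)$, which follows from \eqref{eq:circle} and $|g_p'(z)|=1$. The second is the definition of $u$, rearranged.

\smallskip\noindent
\emph{Length.} Write $\mc N=\varphi''/\varphi'$ and differentiate \eqref{eq:envelope}. The variations of $\varphi'$, $\varphi$ and $\bar p$ on its right-hand side give, in this order,
\[
\dd\mc N=\mc N^2\,\dd z-\frac12\,\mc N^2\,\dd z-\frac{2\varphi'\,\dd\bar p}{(1-\bar p\varphi)^2}.
\]
In other words,
\begin{equation}\label{eq:schwarzian}
\mc S[\varphi]\,\dd z=-\frac{2\varphi'\,\dd\bar p}{(1-\bar p\varphi)^2}.
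\end{equation}
By \eqref{eq:LA} and \eqref{eq:u}, it follows that $\dd\ell=-\ii z\,\mc S[\varphi]\,\dd z=z^2\mc S[\varphi]\,\dd\theta$. Thus $L(\Ep_h)=\Isch(\varphi)$.

\smallskip\noindent
\emph{Area.} Equation \eqref{eq:envelope} says that $\dd\log\varphi'=-2\bar p\,\dd\varphi/(1-\bar p\varphi)$, or equivalently
\begin{equation}\label{eq:log}
\dd\log\frac{\varphi'}{(1-\bar p\varphi)^2}=\frac{2\varphi\,\dd\bar p}{1-\bar p\varphi}.
\end{equation}
By \eqref{eq:LA} and \eqref{eq:u}, it follows that
\begin{equation}\label{eq:winding}
L(\Ep_h)+A(\Ep_h)
=\int_{\m S^1}\frac{2\ii\,(u+p)\,\dd\bar p}{1-|p|^2}
=\ii\int_{\m S^1}\dd\log\frac{\varphi'}{(1-\bar p\varphi)^2}.
\end{equation}
The loop $1-\bar p\varphi$ stays in the right half-plane, and the loop $\varphi'=|\varphi'|\,\varphi/z$ winds $\deg\varphi-1=0$ times around the origin. So the last integral vanishes.
\end{proof}

We never divided by the velocity of $p$, so the non-immersed points of the curve need no separate treatment.

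\begin{remark}
Lemma~\ref{lem:envelope} recovers the explicit parametrization used in \cite{VWW}. Write $h=\ee^\sigma\dd\theta$, and let $W$ be the value of $\ee^\sigma+\ii\sigma_\theta$ at $\zeta=\varphi(z)$. Then $W=(1-\ii\,\partial_\theta\log r)/r=1-\bar w/r$ by \eqref{eq:circle}, and therefore
\[
\Ep_h(\zeta)=\zeta\,\frac{W-1}{W+1}
=\zeta\,\frac{\sigma_\theta^2+\ee^{2\sigma}-1+2\ii\sigma_\theta}{\sigma_\theta^2+(\ee^\sigma+1)^2}.
\]
This is \cite[Eq.~(3.1)]{VWW}.
\end{remark}

\section{Further discussions}

The proof of Theorem~\ref{thm:intro} is complete. We now read off its two variants.

\subsection{Covers of the circle}

Let $\varphi:\m S^1\to\m S^1$ be a $C^3$ local diffeomorphism of degree $n\ge1$. The metric $h=\varphi_*\dd\theta$ now has $n$ branches. Following \cite[Sec.~3.4]{VWW}, its Epstein curve is the loop $z\mapsto p(z)$, where $p(z)$ is computed from the branch that $\varphi$ defines near $z$.

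\begin{cor}[{\cite[Thm.~1.6]{VWW}}]\label{cor:covers}
For such $\varphi$, we have
\[
\Isch(\varphi)=L(\Ep_h)=-A(\Ep_h)-2\pi(n-1).
\]
\end{cor}

\begin{proof}
Lemma~\ref{lem:envelope} is local, and the degree enters the proof of Theorem~\ref{thm:main} only through the winding number of $\varphi'$. This is now $n-1$, so \eqref{eq:winding} equals $-2\pi(n-1)$.
\end{proof}

\begin{ex}
For $\varphi(z)=z^n$, equation \eqref{eq:envelope} gives $p=-\frac{n-1}{n+1}z^n$. This is a circle traversed $n$ times counterclockwise, with its normal pointing away from the origin. Its signed length is $\pi(1-n^2)$ and its signed area is $\pi(n-1)^2$. Since $z^2\mc S[\varphi]=(1-n^2)/2$, both values agree with Corollary~\ref{cor:covers}.
\end{ex}

\subsection{Piecewise smooth circle diffeomorphisms}

Let $\varphi$ be an orientation-preserving $C^1$ diffeomorphism of $\m S^1$ that is $C^3$ on each of the closed arcs cut out by points $z_1,\dots,z_m$. Then $\mc N=\varphi''/\varphi'$ may jump at these points. Taking its derivative in the sense of distributions, we set
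\[
\Isch(\varphi):=\int_{\m S^1\setminus\{z_1,\dots,z_m\}}z^2\mc S[\varphi]\,\dd\theta
-\ii\sum_{j=1}^m z_j\big(\mc N(z_j+)-\mc N(z_j-)\big).
\]
As $\varphi'$ is continuous, both limits $p(z_j-)$ and $p(z_j+)$ lie on $H_{\varphi(z_j)}$. Joining the first to the second along this horocycle, for each $j$, produces a closed piecewise $C^1$ curve $\Sigma_h$ in $\m D$. On the inserted arcs the normal again points out of the horodisk. This completion was introduced in \cite[Sec.~7.2]{VWW}, where the next statement is proved for piecewise M\"obius maps.

\begin{cor}\label{cor:piecewise}
For such $\varphi$, we have $\Isch(\varphi)=L(\Sigma_h)=-A(\Sigma_h)$.
\end{cor}

\begin{proof}
Between the points $z_j$, the computations in the proof of Theorem~\ref{thm:main} are unchanged. On the $j$-th inserted arc, we freeze $z$, $\varphi$ and $\varphi'$ at their values at $z_j$ and let $p$ move. The identities \eqref{eq:LA} and \eqref{eq:u} hold for $\Sigma_h$, because they only require that $p$ lies on $H_{\varphi(z)}$ and moves tangentially to it. On the inserted arc they give
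\[
\dd\ell=\frac{2\ii z_j\varphi'\,\dd\bar p}{(1-\bar p\varphi)^2}
=-\ii z_j\,\dd\Big(-\frac{2\bar p\,\varphi'}{1-\bar p\varphi}\Big).
\]
By \eqref{eq:envelope} at its two endpoints, the arc has signed length $-\ii z_j(\mc N(z_j+)-\mc N(z_j-))$. Hence $L(\Sigma_h)=\Isch(\varphi)$.

Identity \eqref{eq:log} is immediate when $\varphi$ and $\varphi'$ are frozen, so \eqref{eq:winding} holds along $\Sigma_h$. Its right-hand side vanishes for the same reason as before.
\end{proof}

\end{document}
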